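\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Re{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Global solutions of integrable equations with two negative evolution numbers.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pogrebkov's implicitly defined system with two negative times is written in closed form. For its real reduction, the periodic Cauchy problem is proved to be globally well posed for bounded measurable elliptic data of any size. We also construct integrals of motion, solve the accompanying chain for all values of the discrete variable, and exhibit an integrable two-dimensional reduction of this chain.
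\end{abstract}

\section{Introduction}

Integrable hierarchies in $2+1$ dimensions can be generated by commutators in an associative algebra \cite{P08}. In the Davey--Stewartson (DS) case the scattering data $B$ evolve as
\begin{equation}
B_{t_m}=[A^m,B],\qquad B_{x_m}=i[\sigma A^m,B],\qquad B^{(1)}=ABA^{-1}.
\end{equation}
Here $\sigma=\sigma_3$ commutes with $A$ and anticommutes with $B$, and the superscript denotes the shift of a discrete variable $n$. Pogrebkov used these relations with $m<0$ to construct systems with one negative time \cite{P21,P24}, and then two systems with two negative times \cite{P26}. We write
\[
y=t_1,\qquad t=t_{-1},\qquad x=x_{-1},\qquad U=tI+ix\sigma+u,
\]
where $u$ is the $2\times2$ matrix field of \cite{P26}. The first system is defined there as the compatibility condition of the pair
\begin{equation}
\varphi_{yt}+\psi\varphi_t-U_t\varphi=0,\qquad
\varphi_{yx}+\psi\varphi_x-U_x\varphi=0,\label{pair}
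\end{equation}
in which $\psi=u^{(1)}-u$ is treated as a new unknown. Its linear limit is
\begin{equation}
(B_{tt}+B_{xx})_y=4B_t.\label{lin}
\end{equation}
The second system is the chain
\begin{equation}
\{U^{(1)},U\}=0,\qquad\text{where}\quad\{X,Y\}=X_tY_x-X_xY_t.\label{chain}
\end{equation}
The derivation in \cite{P26} assumes the unique solvability of a $\overline\partial$-problem, and no existence theorem is proved. It is stated there that the compatibility condition of (\ref{pair}) has no explicit closed form and that (\ref{chain}) has no integrable reductions to two variables. The direct problem and the integrals of motion are left open.

We show in Sec.~2 that the first system does have a closed form. It turns out to be, up to notation, the system that Konopelchenko and Rogers \cite{KR91,KR93} obtained from Loewner's infinitesimal B\"acklund transformations \cite{L}. So the equations are known, and the content of Sec.~2 is the identification.

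Our main result is Theorem~\ref{main} in Sec.~3. For real fields, the doubly periodic Cauchy problem has a unique global solution for \emph{every} bounded measurable, uniformly elliptic initial value of $S=U_xU_t^{-1}$. Neither smallness nor continuity is needed. In the above normalization of $U$, the off-diagonal parts of $u$ and $\psi$ obey bounds that depend only on the period lattice. The chain is solved for all $n$ in the same section. In Sec.~4 we prove that both evolutions preserve the Floquet spectrum and derive integrals of motion. In Sec.~5 we show that the period-two reduction of (\ref{chain}) contains the sinh-Gordon equation.

Earlier work on the initial value problem for the Konopelchenko--Rogers system applied the inverse spectral transform to its sine-Gordon reduction, see \cite{KD}. For the defocusing DSII equation on the plane, the scattering method was made rigorous for large data by Perry \cite{Perry}, and for all $L^2$ Dirac potentials by Nachman, Regev and Tataru \cite{NRT}. The Dirac potential involves one derivative of $S$, so coefficients with jumps lie outside that theory. We know of no earlier global existence theorem for the present system with such data.

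We use no scattering transform. As Astala and P\"aiv\"arinta did for the Calder\'on problem \cite{AP}, we work with a Beltrami equation instead of the Dirac equation. The injectivity of its periodic solutions is known from Alessandrini and Nesi \cite{AN01,AN09}. Viewing a set of matrices without rank-one connections as a Lipschitz graph is also a familiar device, cf.\ \cite{Minty,Sverak}. The new point is that these facts, together with the identity (\ref{chain}), control the time evolution.

\section{Closed form of the system with two negative times.}

\subsection{Compatibility conditions.}

In this subsection and the next, $U$ and $\psi$ are smooth $N\times N$ matrices. Put $W=U+\psi$ and assume that $W_t$ is invertible, as it is near the vacuum $u=\psi=0$. The left-hand sides of (\ref{pair}) are
\begin{equation}
F=(\varphi_y+\psi\varphi)_t-W_t\varphi,\qquad
G=(\varphi_y+\psi\varphi)_x-W_x\varphi.\label{FG}
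\end{equation}
We also introduce
\[
S=W_t^{-1}W_x,\qquad E=\varphi_x-S\varphi_t.
\]
For an arbitrary vector function $\varphi$, differentiation gives
\begin{align}
G_t-F_x&=W_tE,\label{id1}\\
E_y+\psi E-G+SF&=(U_x-SU_t)\varphi+\bigl([S,\psi]-S_y\bigr)\varphi_t.\label{id2}
\end{align}
By (\ref{id1}), the pair (\ref{pair}) implies the first-order equation $E=0$.

We call (\ref{pair}) compatible if, at each point, arbitrary values of $\varphi$ and $\varphi_t$ are attained by some local solution. In that case both coefficients on the right of (\ref{id2}) vanish, so
\begin{equation}
U_x=SU_t,\qquad W_x=W_tS,\qquad S_y=[S,\psi],\qquad W=U+\psi.\label{sys}
\end{equation}

Conversely, let (\ref{sys}) hold with analytic coefficients. Prescribe analytic functions $\varphi(t,0,0)$ and $\varphi(0,0,y)$ that agree at the origin, the arguments being $(t,x,y)$. Solve $E=0$ on the plane $y=0$ by the Cauchy--Kovalevskaya theorem. Next solve the Goursat problem for $G=0$ on the plane $t=0$. Finally solve the Goursat problem for $F=0$, with $x$ as a parameter and with data on these two planes. By (\ref{id1}) and (\ref{id2}),
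\[
G_t=W_tE,\qquad E_y=G-\psi E,\qquad G|_{t=0}=0,\qquad E|_{y=0}=0.
\]
This homogeneous Volterra system has only the zero solution, so $\varphi$ solves (\ref{pair}). We have proved the following.

\begin{theorem}\label{closed}
If $W_t$ is invertible, equations (\ref{sys}) are necessary for the compatibility of (\ref{pair}). For analytic coefficients they are also sufficient.
\end{theorem}

In the variables of \cite{P26}, with $I+u_t$ invertible, (\ref{sys}) is a system of two local matrix equations for $u$ and $\psi$:
\begin{equation}
S_y=[S,\psi],\qquad \psi_x-\psi_tS=[u_t,S],\qquad
S=(i\sigma+u_x)(I+u_t)^{-1}.\label{explicit}
\end{equation}
The off-diagonal part of its linearization is
\[
(\partial_x-i\sigma\partial_t)u_y=2i\sigma\psi,\qquad
(\partial_x+i\sigma\partial_t)\psi=-2i\sigma u_t,
\]
which gives (\ref{lin}). The equations $E=F=G=0$ form the linear triad of \cite{KR91,KR93}.

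\subsection{Recovery of the discrete variable.}

Given a solution of (\ref{sys}), put
\begin{equation}
U^{(1)}=W,\qquad S^{(1)}=W_tSW_t^{-1},\qquad
\psi^{(1)}=(W_t\psi-W_{ty})W_t^{-1}.\label{shift}
\end{equation}
Then $U^{(1)}_x=S^{(1)}U^{(1)}_t$, and direct differentiation gives $S^{(1)}_y=[S^{(1)},\psi^{(1)}]$. From (\ref{shift}) and $W_x=W_tS$ we get
\[
W_{ty}=W_t\psi-\psi^{(1)}W_t,\qquad W_{xy}=W_x\psi-\psi^{(1)}W_x.
\]
Cross-differentiation yields $\{W,\psi\}+\{\psi^{(1)},W\}=0$. Since (\ref{sys}) implies $\{W,U\}=0$, this says that $\{W^{(1)},W\}=0$ for $W^{(1)}=W+\psi^{(1)}$. Equivalently, $W^{(1)}_x=W^{(1)}_tS^{(1)}$.

Thus (\ref{shift}) is a B\"acklund transformation of (\ref{sys}), and its iterates solve the chain (\ref{chain}).

\subsection{Real reduction.}

Let $N=2$. The system admits the reduction in which all its matrices have the form
\[
X=\begin{pmatrix}X^+&X^-\\ \overline{X^-}&\overline{X^+}\end{pmatrix}.
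\]
Such a matrix represents the real-linear map $v\mapsto X^+v+X^-\overline v$ of $\mathbb{C}=\mathbb{R}^2$. From now on we regard it as a real $2\times2$ matrix. Then $i\sigma$ becomes $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and
\begin{gather}
\det X=|X^+|^2-|X^-|^2,\label{det}\\
(XY)^+=X^+Y^++X^-\overline{Y^-},\qquad (XY)^-=X^+Y^-+X^-\overline{Y^+}.\label{prod}
\end{gather}
A matrix commutes with $J$ exactly when $X^-=0$.

\section{Periodic Cauchy problem.}

Fix a lattice $\Lambda$ in the plane of $\zeta=t+ix$. Let $\T=\mathbb{C}/\Lambda$, and let $\av{\cdot}$ denote the average over $\T$. The covering radius of the lattice is
\[
r=\max_{\zeta}\operatorname{dist}(\zeta,\Lambda).
\]
If $X$ and $Y$ have periodic gradients in $L^2$, then Fourier expansion gives
\begin{equation}
\av{\{X,Y\}}=\av{X_t}\av{Y_x}-\av{X_x}\av{Y_t}.\label{null}
\end{equation}

For a real measurable periodic matrix $S$, let the \emph{distortion} $K(S)$ be the least $K$ such that, almost everywhere,
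\begin{equation}
|v|^2+|Sv|^2\le K\det(v,Sv)\qquad\text{for all }v\in\mathbb{R}^2.\label{K}
\end{equation}
Let $\cE$ be the set of $S$ with $K(S)<\infty$. Equivalently, $S$ is bounded and $\det(v,Sv)\ge\delta|v|^2$ for some $\delta>0$. This is an open subset of $L^\infty(\T)$, and it contains $J$. For a matrix $g$ with $\det g>0$, (\ref{K}) gives
\begin{equation}
K(gSg^{-1})\le K(S)\,\sup\frac{\|g\|^2}{\det g}.\label{conj}
\end{equation}

We use the following standard facts, see \cite{AIM}.
\begin{enumerate}
\item[(a)] A continuous map $f\in W^{1,2}_{\rm loc}(\mathbb{C})$ with $|Df|^2\le K\det Df$ is the composition $P\circ\chi$ of an entire function $P$ and a quasiconformal homeomorphism $\chi$ of $\mathbb{C}$. Here $|Df|^2=|f_t|^2+|f_x|^2$.
\item[(b)] A quasiconformal homeomorphism and its inverse preserve null sets and $W^{1,2}_{\rm loc}$. The chain rule and the change of variables formula hold for them.
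\item[(c)] Schauder estimates: if $S\in\cE\cap C^{l,\nu}$, $0<\nu<1$, then solutions of $f_x-Sf_t=h\in C^{l,\nu}$ belong to $C^{l+1,\nu}$, with the corresponding bounds.
\end{enumerate}

\subsection{Linear problem.}

For $S\in\cE$ we look for an $\mathbb{R}^2$-valued function $f$ with periodic gradient such that
\begin{equation}
f_x-Sf_t=h,\qquad \av{f_t}=\xi.\label{cell}
\end{equation}
By (\ref{K}), $|(I+JS)v|\le\rho|(I-JS)v|$ with $\rho^2=(K-2)/(K+2)$. Hence $H=(I+JS)(I-JS)^{-1}$ has norm at most $\rho<1$. The differential equation in (\ref{cell}) is equivalent to the Beltrami equation
\begin{equation}
f_{\overline\zeta}=Hf_\zeta+\tfrac12(I+H)Jh.\label{belt}
\end{equation}

Up to a constant, $f$ is determined by $\omega=f_{\overline\zeta}$ and $c=\av{f_\zeta}$, which can be chosen freely. We have $f_\zeta=c+\Pi\omega$, where $\Pi$ is the periodic Beurling transform. It kills constants, is an isometry on $L^2$ functions of zero mean, and is bounded on $L^p$ for $1<p<\infty$. By interpolation $\rho\|\Pi\|_p<1$ for all $p\ge2$ close enough to $2$. So for each $c$, equation (\ref{belt}) has a unique solution $\omega$, given by a Neumann series.

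For $h=0$,
\[
|c|^2-|\av\omega|^2=\av{|f_\zeta|^2-|f_{\overline\zeta}|^2}\ge(1-\rho^2)|c|^2,
\]
so $|\av\omega|\le\rho|c|$. Therefore the condition $\av{f_t}=c+\av\omega=\xi$ determines $c$ uniquely for any $h$. This proves

\begin{lemma}\label{linear}
For each $K_0$ there are $p>2$ and $C$ with the following property. If $K(S)\le K_0$, $q\in\{2,p\}$ and $h\in L^q(\T)$, then (\ref{cell}) has a solution with $\|\nabla f\|_q\le C(|\xi|+\|h\|_q)$. It is unique up to a constant among functions with $\nabla f\in L^2(\T)$.
\end{lemma}

A perturbation of $S$ can be moved into $h$ and handled by another Neumann series. Hence $\nabla f\in L^p$ depends real-analytically on $S\in L^\infty$. This dependence is bounded and Lipschitz on a ball around $S$, with radius and constants determined by $K_0$ and $\Lambda$.

Taking $h=0$ and the two basis vectors $\xi$, we obtain a matrix $U=tI+xM+u$ with $U_x=SU_t$. Here $M=M[S]$ is constant and $u\in W^{1,p}(\T)$ is continuous.

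To find $W$, use the anti-automorphism
\[
X^\tau=\begin{pmatrix}X_{11}&-X_{21}\\-X_{12}&X_{22}\end{pmatrix}.
\]
It fixes $J$ and preserves determinants. It also preserves $\cE$, because $\det(v,S^\tau v)=\det(v',Sv')$ with $v'=(v_2,v_1)$. The equation $W_x=W_tS$ is the same as $W^\tau_x=S^\tau W^\tau_t$, so it has a solution $W=tI+xM'+w$ with periodic $w$. Since $\{W,U\}=0$, (\ref{null}) gives $M'=M$. Thus
\begin{equation}
U=tI+xM+u,\qquad W=tI+xM+w,\label{UW}
\end{equation}
where $u$ and $w$ are determined by $S$ up to additive constants.

The normalization of \cite{P26} is $M=J$, and it can always be achieved. For $f=U\xi$ we have
\[
\det(\xi,M\xi)=\av{\det(f_t,f_x)}\ge|\xi|^2/K(S).
\]
So $T^{-1}MT=\mu_1I+\mu_2J$ for some constant $T$, with $\det T>0$ and $\mu_2>0$. Conjugate all matrices by $T$ and put
\begin{equation}
t'=t+\mu_1x,\qquad x'=\mu_2x,\qquad S'=(T^{-1}ST-\mu_1I)/\mu_2.\label{norm}
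\end{equation}
This preserves (\ref{sys}), (\ref{chain}) and the ellipticity of $S$. It replaces $M$ by $J$ and $\Lambda$ by another lattice.

\subsection{Evolution equation.}

By a \emph{periodic solution} of (\ref{sys}) we mean a $C^1$ curve $S(y)$ in $\cE$, together with matrices (\ref{UW}), for which (\ref{sys}) holds almost everywhere. We require that $u,w\in W^{1,2}(\T)$, that $\av\psi$ is continuous in $y$, and that $M$ does not depend on $y$. The last condition restricts the additive constant in $\psi=w-u$, as we now show.

Let $u,w\in W^{1,2}(\T)$ be any continuous matrices for which (\ref{UW}) satisfies $\{W,U\}=0$. We have
\begin{align*}
W_tw&=(w^2)_t-wW_t+2w,& W_xw&=(w^2)_x-wW_x+Mw+wM,\\
uU_t&=(u^2)_t-U_tu+2u,& uU_x&=(u^2)_x-U_xu+Mu+uM.
\end{align*}
By (\ref{null}), $\{w^2,U\}$ and $\{W,u^2\}$ have zero mean. Integrating by parts in the remaining terms, we get
\begin{align*}
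\av{W_twU_x-W_xwU_t}&=[\av w,M]+2\av{wu_x}-\av{wMu_t}-M\av{wu_t},\\
\av{W_tuU_x-W_xuU_t}&=[\av u,M]+2\av{wu_x}-\av{wMu_t}-\av{wu_t}M.
\end{align*}
Subtraction gives

\begin{lemma}\label{average}
For such $u$ and $w$, and $\psi=w-u$,
\begin{equation}
\av{W_t\psi U_x-W_x\psi U_t}=\bigl[\av\psi+\av{wu_t},\,M\bigr].\label{avid}
\end{equation}
\end{lemma}

Now let $S_y=[S,\psi]$ and $M=M[S(y)]$. Differentiate $U_x=SU_t$ in $y$ and multiply on the left by $W_t$. This gives $\{W,U_y\}=W_tS_yU_t$. We have $\av{U_{yt}}=0$ and $\av{U_{yx}}=M_y$, so (\ref{null}) and (\ref{avid}) yield
\begin{equation}
M_y=\av{W_t[S,\psi]U_t}=\av{W_x\psi U_t-W_t\psi U_x}
=\bigl[M,\,\av\psi+\av{wu_t}\bigr].\label{My}
\end{equation}

Thus $M$ is constant exactly when $\Gamma(y)=\av\psi+\av{wu_t}$ commutes with it. Such a $\Gamma$ is pure gauge. Indeed, let $T_y=-\Gamma T$ and $T(0)=I$. Then $T$ commutes with $M$, and $T^{-1}ST$, $T^{-1}uT$, $T^{-1}(\psi-\Gamma)T$ form a periodic solution with $\Gamma=0$. The mean of $u$ does not enter (\ref{sys}). We therefore call a solution \emph{normalized} if
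\begin{equation}
\av u=0,\qquad \av\psi=-\av{wu_t}.\label{gauge}
\end{equation}

Under (\ref{gauge}), $\psi=\Psi[S]\in W^{1,p}(\T)\subset C(\T)$ is determined by $S$. By (\ref{My}), normalized periodic solutions are exactly the solutions of
\begin{equation}
S_y=\bigl[S,\Psi[S]\bigr],\label{ode}
\end{equation}
which is an ordinary differential equation on $\cE\subset L^\infty$. Its right-hand side is real analytic by Lemma~\ref{linear}. Picard's theorem gives a unique local solution, on an interval whose length is bounded below in terms of $K(S(0))$ and $\Lambda$. It remains to bound the distortion.

\subsection{A priori estimate.}

Let $S\in\cE$, $M[S]=J$ and $\psi=\Psi[S]$. We bound $\psi^-$ independently of $S$, in three steps.

\emph{Step 1: oscillation of $u^-$ and $w^-$.} For $\xi\ne0$, the map $f=U\xi$ satisfies $|Df|^2\le K\det Df$ with $K=K(S)$, and $f-\zeta\xi$ is bounded. So $f$ is proper and has degree one. In the factorization (a), $P$ is then a polynomial of degree one, and $f$ is a homeomorphism.

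This holds for every $\xi\neq0$. Hence $\det(U(\zeta)-U(\zeta'))$ does not vanish on the connected set $\zeta\ne\zeta'$. It equals $|\zeta-\zeta'|^2$ when $\zeta-\zeta'\in\Lambda$, so it is positive. Put $Z=U^+=\zeta+u^+$. By (\ref{det}),
\begin{equation}
|u^-(\zeta)-u^-(\zeta')|<|Z(\zeta)-Z(\zeta')|,\qquad \zeta\ne\zeta'.\label{lip}
\end{equation}
So $Z$ is injective. As $Z-\zeta$ is continuous and periodic, $Z$ is a homeomorphism of $\mathbb{C}$ that commutes with the translations by $\Lambda$. The function $\beta=u^-\circ Z^{-1}$ is therefore periodic and $1$-Lipschitz.

A lattice translation brings any point within distance $r$ of any other. Applying the same argument to $W^\tau$ as well, we obtain
\begin{equation}
|u^-(\zeta)-u^-(\zeta')|\le r,\qquad |w^-(\zeta)-w^-(\zeta')|\le r.\label{osc}
\end{equation}

\emph{Step 2: $Z$ is quasiconformal.} The choices $\xi=1$ and $\xi=i$ give the maps $Z+u^-$ and $i(Z-u^-)$. Adding their distortion inequalities, we get
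\[
|DZ|^2+|Du^-|^2\le K(\det DZ+\det Du^-).
\]
Functions in $W^{1,p}$ with $p>2$ are differentiable almost everywhere. At a point of differentiability, (\ref{lip}) gives $|\det Du^-|\le|\det DZ|$. Hence $|DZ|^2\le2K\det DZ$ almost everywhere.

\emph{Step 3: the mean of $\psi^-$.} We take $Z$ as a new coordinate and denote composition with $Z^{-1}$ by a tilde. Then
\[
\widetilde U^+=\zeta,\qquad \widetilde U^-=\beta,\qquad
\widetilde W^+=\zeta+\alpha,\qquad \widetilde W^-=\gamma.
\]
By (b), the periodic continuous functions $\alpha=\psi^+\circ Z^{-1}$ and $\gamma=w^-\circ Z^{-1}$ belong to $W^{1,2}(\T)$.

The relation $\{W,U\}=0$ means $dW\wedge dU=0$, so it survives the change of variables. The left-hand side of (\ref{avid}) is the integral of the two-form $dW\wedge\psi\,dU$ divided by the area of $\T$, so it is unchanged too. By (\ref{gauge}) it is zero. Now apply Lemma~\ref{average} to $\widetilde U$ and $\widetilde W$, and use (\ref{prod}). This gives
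\begin{equation}
\av{\widetilde\psi^-}=-\av{\alpha\beta_t}.\label{mean}
\end{equation}

The plus part of $\{\widetilde W,\widetilde U\}=0$ is $\{\alpha,\zeta\}+\{\gamma,\overline\beta\}=0$. With $\gamma_0=\gamma-\gamma(0)$, it reads
\[
\alpha_t+i\alpha_x=i\bigl((\gamma_0\overline\beta_x)_t-(\gamma_0\overline\beta_t)_x\bigr).
\]
Here $|\gamma_0|\le r$ by (\ref{osc}), and $|\beta_t|,|\beta_x|\le1$. Comparing Fourier coefficients, we find
\[
\av{|\alpha-\av\alpha|^2}\le\av{|\gamma_0|^2(|\beta_t|^2+|\beta_x|^2)}\le2r^2.
\]
Since $\av{\beta_t}=0$, (\ref{mean}) gives $|\av{\widetilde\psi^-}|\le\sqrt2\,r$. By (\ref{osc}), any two values of $\psi^-=w^--u^-$ differ by at most $2r$. We have proved

\begin{lemma}\label{apriori}
If $S\in\cE$ and $M[S]=J$, then $\psi=\Psi[S]$ satisfies $|\psi^-|\le(2+\sqrt2)\,r$ everywhere.
\end{lemma}

\subsection{Global solvability.}

Let $S(y)$ solve (\ref{ode}) with $S(0)=S_0$. By (\ref{norm}) we may assume that $M=J$. Define $g$ by $g_y=-\psi g$, $g|_{y=0}=I$. Then
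\begin{equation}
S(y)=gS_0g^{-1}.\label{gSg}
\end{equation}
For $v=g\xi\neq0$ we have
\[
\partial_y\log|v|^2=-2\Re\psi^+-2\Re\frac{\psi^-\overline v^{\,2}}{|v|^2},
\qquad \partial_y\log\det g=-2\Re\psi^+.
\]
The part $\psi^+$, for which we have no uniform bound, cancels in the difference. By Lemma~\ref{apriori},
\[
\Bigl|\partial_y\log\frac{|g\xi|^2}{\det g}\Bigr|\le2|\psi^-|\le2(2+\sqrt2)\,r<7r.
\]
Now (\ref{conj}) gives $K(S(y))\le e^{7r|y|}K(S_0)$. The local existence time is thus bounded below on bounded intervals of $y$, and the solution is global.

Suppose in addition that $S_0\in C^{l,\nu}$. On a bounded interval of $y$, $\psi$ is bounded in $W^{1,p}$ for some $p>2$, hence in some H\"older space. Whenever $\psi$ is bounded in a H\"older space, so are $g$ and $g^{-1}$. By (\ref{gSg}), $S$ then has the lesser of the regularities of $\psi$ and $S_0$. By (c), $\psi$ has one derivative more than $S$. After finitely many repetitions, $S$ is bounded in $C^{l,\nu}$. By (c) again, the right-hand side of (\ref{ode}) is analytic on $\cE\cap C^{l,\nu}$, so the equation is globally solvable in this space too. We arrive at the main result.

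\begin{theorem}\label{main}
For every lattice $\Lambda$ and every $S_0\in\cE$, system (\ref{sys}) has a unique normalized periodic solution with $S(0)=S_0$. It exists for all $y\in\mathbb{R}$, and $S(y)\in L^\infty$ depends real-analytically on $y$ and $S_0$. In the normalization $M=J$, for all $y$,
\begin{equation}
|u^-|\le r,\qquad |\psi^-|\le(2+\sqrt2)\,r,\qquad K(S(y))\le e^{7r|y|}K(S_0).
\end{equation}
If $S_0\in C^{l,\nu}$, then $S(y)\in C^{l,\nu}$ and $u,\psi\in C^{l+1,\nu}$. Smooth data give solutions that are smooth in all three variables.
\end{theorem}

As an example, let $a$ and $1/a$ be positive bounded periodic functions, and take
\[
S=\begin{pmatrix}0&-1/a\\ a&0\end{pmatrix}.
\]
Interchanging the two diagonal entries is an anti-automorphism that fixes $S$. So it maps $U$ to $W$, up to a constant. It follows that $\Psi[S]$ is diagonal and traceless, and that (\ref{ode}) preserves this form of $S$. The system becomes
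\[
(\log a)_y=2(u_{22}-u_{11})+c(y),\qquad
\operatorname{div}(a\nabla U_{11})=\operatorname{div}(a^{-1}\nabla U_{22})=0,
\]
with $c(y)$ fixed by (\ref{gauge}). For $f=U\xi$, the mean field is $\av{\nabla f_1}=(\xi_1,(M\xi)_1)$ and the mean current is $\av{a\nabla f_1}=((M\xi)_2,-\xi_2)$. Theorem~\ref{main} therefore gives a global flow on all such conductivities $a$, and this flow preserves the effective conductivity tensor.

\subsection{Evolution by the discrete variable.}

Let $S\in\cE\cap C^{l,\nu}$, and assume again that $M=J$. Each map $U\xi$, $\xi\neq0$, is a homeomorphic solution of a homogeneous Beltrami equation with H\"older coefficients. Such a solution has positive Jacobian at every point, see \cite[Theorem 1.1]{ACFJK}. Hence $U_t\xi\ne0$ everywhere, and $U_t$ is invertible. Dividing $\det(U(\zeta+\varepsilon)-U(\zeta))>0$ by $\varepsilon^2$, for real $\varepsilon\to0$, shows that $\det U_t>0$. The same holds for $W_t$.

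By (\ref{conj}) and (c), the matrices
\[
S^{(1)}=W_tSW_t^{-1},\qquad S^{(-1)}=U_t^{-1}SU_t
\]
belong to $\cE\cap C^{l,\nu}$. Moreover $W_x=S^{(1)}W_t$ and $U_x=U_tS^{(-1)}$, so $M[S^{(\pm1)}]=M$. The construction can thus be iterated in both directions.

When $U^{(n)}_t$ is invertible, the chain (\ref{chain}) is equivalent to
\[
U_x^{(n+1)}=U_t^{(n+1)}S^{(n)},\qquad U_x^{(n-1)}=S^{(n-1)}U_t^{(n-1)},
\]
where $S^{(n)}=U^{(n)}_x(U^{(n)}_t)^{-1}$ and $S^{(n-1)}=(U^{(n)}_t)^{-1}U^{(n)}_x$. Lemma~\ref{linear} gives uniqueness at each step.

\begin{theorem}\label{discrete}
Let $S\in\cE\cap C^{l,\nu}$, $l\geq0$, $0<\nu<1$. There is a unique sequence $u^{(n)}\in C^{l+1,\nu}(\T)$, $n\in\mathbb{Z}$, of matrices with zero mean such that $U^{(n)}=tI+xM[S]+u^{(n)}$ solves (\ref{chain}) and $U^{(0)}_x=SU^{(0)}_t$. For all $n$, $\det U^{(n)}_t>0$.
\end{theorem}

In particular, the invertibility assumptions of Sec.~2 never fail for smooth data. The solutions of Theorem~\ref{main} are then classical solutions of the closed system (\ref{explicit}) when $M=J$.

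\section{Floquet solutions and integrals of motion.}

\subsection{Invariance of the Floquet spectrum.}

In this section our real matrices act complex-linearly on $\mathbb{C}^2$. Let $\Lambda^*$ be the lattice of wave vectors $k=(k_1,k_2)$ of $\T$. For $\kappa\in\mathbb{C}^2\setminus i\Lambda^*$ put
\[
\mathcal H_\kappa=e^{\kappa_1t+\kappa_2x}\,W^{1,2}(\T;\mathbb{C}^2),\qquad
V_\kappa(S)=\{\varphi\in\mathcal H_\kappa:\ \varphi_x=S\varphi_t\}.
\]
Norms and Fourier coefficients are taken after removing the exponential factor. With $q=\kappa+ik$, define an operator $R$ on pairs of $L^2$ functions by
\[
R(\omega_1,\omega_2)_k=\frac{\overline q_1\omega_{1,k}+\overline q_2\omega_{2,k}}{|q|^2}.
\]
It is bounded into $\mathcal H_\kappa$, and $R(\varphi_t,\varphi_x)=\varphi$.

Take a solution from Theorem~\ref{main} and consider the linear equation
\begin{equation}
\varphi_y=R(W_t\varphi,W_x\varphi)-\psi\varphi.\label{floq}
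\end{equation}
On bounded intervals of $y$, the fields $w$ and $\psi$ are continuous in $y$ with values in $W^{1,p}$, $p>2$. Also $W^{1,2}\subset L^s$ for every $s<\infty$. So the right-hand side is a bounded operator on $\mathcal H_\kappa$ that is continuous in $y$, and (\ref{floq}) has an invertible evolution operator.

For its solutions, the quantities (\ref{FG}) satisfy $R(F,G)=0$. Identities (\ref{id1}) and (\ref{id2}) hold in the sense of distributions. Hence
\[
|q|^2\bigl(|F_k|^2+|G_k|^2\bigr)=|q_1G_k-q_2F_k|^2=|(W_tE)_k|^2,
\]
and
\[
\|F\|_2+\|G\|_2\le C\|W_tE\|_{W^{-1,2}}\le C'\|W_t\|_p\|E\|_2.
\]
Since $E_y=G-SF-\psi E$, we get $\|E_y\|_2\le C''\|E\|_2$. If $E$ vanishes for one value of $y$, then $E$, $F$ and $G$ vanish for all $y$.

For smooth $S$ the shift can be treated similarly. If $\varphi\in V_\kappa(S)$, the form $dW\,\varphi$ is closed. Its primitive $\varphi^{(1)}=R(W_t\varphi,W_x\varphi)$ lies in $V_\kappa(S^{(1)})$. The inverse map is $\varphi=W_t^{-1}\varphi^{(1)}_t$.

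\begin{theorem}\label{spectrum}
Let $S_0\in\cE$ and $\kappa\notin i\Lambda^*$. Every element of $V_\kappa(S_0)$ extends to a global Floquet solution of (\ref{pair}), and this extension is an isomorphism of $V_\kappa(S_0)$ onto $V_\kappa(S(y))$. For smooth $S$, the dimension of $V_\kappa(S^{(n)})$ is also independent of $n$.
\end{theorem}

\subsection{Integrals of motion.}

Integrals are obtained by expanding the curve $\{\kappa:V_\kappa\ne0\}$, as is done for the Dirac operator in \cite{GS}. Here we expand near $\kappa=0$. For $\varphi=e^{\kappa_1t+\kappa_2x}m$ the linear problem is
\[
m_x-Sm_t=(\kappa_1S-\kappa_2)m.
\]
By Lemma~\ref{linear}, each $h\in L^2$ is uniquely represented as $m_x-Sm_t+c$, with $m$ periodic, $\av m=0$ and $c$ constant. Multiplying by $W_t$ and averaging, we find $c=\av{W_th}$.

Hence, for small $\kappa$ and any $\xi\in\mathbb{C}^2$, the problem
\[
m_x-Sm_t+c=(\kappa_1S-\kappa_2)m,\qquad \av m=\xi,
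\]
has a unique solution. For it $c=\mathcal N(\kappa)\xi$, where $\mathcal N$ is analytic and
\[
\mathcal N(\kappa)=\kappa_1M-\kappa_2I+O(|\kappa|^2).
\]
The curve is $\det\mathcal N=0$. The eigenvalues $\mu,\overline\mu$ of $M$ are distinct, so near the origin the curve consists of two analytic branches. One of them is
\begin{equation}
\kappa_2=\mu\kappa_1+\sum_{j\ge2}I_j[S]\,\kappa_1^{\,j}.\label{ints}
\end{equation}
By Theorem~\ref{spectrum}, $\mu$ and all $I_j$ are integrals of (\ref{sys}). For smooth data they are also integrals of the chain.

To compute them near the vacuum, use the basis in which $J=i\sigma$ and take
\[
S=i\sigma+\varepsilon\begin{pmatrix}0&b\\ \overline b&0\end{pmatrix},\qquad
\overline b=\sum_{k\ne0}c_ke^{i(k_1t+k_2x)}\in L^\infty.
\]
For small $\kappa_1\neq0$ we have $m_1=1+O(\varepsilon^2)$, and the second component of the linear problem gives
\[
m_{2,k}=\frac{\varepsilon\kappa_1c_k}{2i\kappa_1-k_1+ik_2}+O(\varepsilon^2).
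\]
Averaging the first component, we obtain
\[
\kappa_2=i\kappa_1+\varepsilon^2\kappa_1\sum_{k\neq0}
\frac{(\kappa_1+ik_1)\,|c_k|^2}{2i\kappa_1-k_1+ik_2}+O(\varepsilon^3).
\]
The coefficient of $\varepsilon^2$ is meromorphic in $\kappa_1$. Its poles $\kappa_1=-(k_2+ik_1)/2$ are distinct, with residues $|k|^2|c_k|^2/(8i)$. So the quadratic parts of the integrals (\ref{ints}) determine every $|c_k|^2$, that is, all the action variables of the linear equation (\ref{lin}).

\section{Dimensional reduction.}

We return to local, complex solutions of the chain and impose $u^{(2)}=u$. With $W=U^{(1)}$, the chain becomes a system in the two variables $t$ and $x$:
\begin{equation}
\{W,U\}=0,\qquad \{U,W\}=0.\label{two}
\end{equation}
It is the compatibility condition of the Lax pair
\[
\Phi_t=\lambda\begin{pmatrix}0&U_t\\W_t&0\end{pmatrix}\Phi,\qquad
\Phi_x=\lambda\begin{pmatrix}0&U_x\\W_x&0\end{pmatrix}\Phi
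\]
with spectral parameter $\lambda$. For quaternion-valued $U$ and $W$, (\ref{two}) is the known description of Christoffel pairs of isothermic surfaces \cite{BHPP,HJ}. The classical case of constant mean curvature shows directly that it is nontrivial.

Let $e_j=-i\sigma_j$, so that $e_j^2=-I$ and $e_1e_2=-e_2e_1=e_3$. Let $\theta$ be any solution of the elliptic sinh-Gordon equation
\begin{equation}
\theta_{tt}+\theta_{xx}+\sinh\theta\cosh\theta=0,\label{shg}
\end{equation}
and put
\[
P=\tfrac12(e_2\cosh\theta-e_3\theta_x),\qquad Q=\tfrac12(e_3\theta_t-e_1\sinh\theta).
\]
Equation (\ref{shg}) is equivalent to $P_x-Q_t=[P,Q]$. So locally there is an invertible $\Omega$ with $\Omega_t=\Omega P$ and $\Omega_x=\Omega Q$. Since $[Q,e_1]=\theta_te_2$ and $[P,e_2]=\theta_xe_1$, the forms
\[
dU=e^{\theta}\Omega(e_1dt+e_2dx)\Omega^{-1},\qquad
dW=e^{-\theta}\Omega(e_1dt-e_2dx)\Omega^{-1}
\]
are closed. They satisfy (\ref{two}) because $e_1e_2+e_2e_1=0$. The function $\theta$ is recovered from $\det U_t=e^{2\theta}$.

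Thus every solution of (\ref{shg}) gives a $2$-periodic solution of (\ref{chain}). The assertion of \cite{P26} on the absence of integrable reductions does not hold for periodic closures in $n$.

\section{Conclusion.}

The first system of \cite{P26} is the explicit local system (\ref{explicit}), and the second is the chain of its B\"acklund transformations. In the real periodic setting both are globally solvable: the first for all bounded measurable elliptic data, the second for all H\"older elliptic data. No assumption on a $\overline\partial$-problem is needed. Global existence in $y$ follows from the Lipschitz property (\ref{lip}), which bounds the only part of $\psi$ that can increase the distortion.

Three questions remain open here. The integrals (\ref{ints}) are shown to be complete only in the quadratic approximation. The estimates use periodicity, so decaying rough data on the plane need another argument. They also use the real reduction, and we make no claim of global existence for complex or quaternionic fields.

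\begin{thebibliography}{99}
\bibitem{P08} A.~K.~Pogrebkov, Commutator identities on associative algebras and the integrability of nonlinear evolution equations, \emph{Theoret. Math. Phys.} \textbf{154} (2008), 405--417.
\bibitem{P21} A.~K.~Pogrebkov, Negative times of the Davey--Stewartson integrable hierarchy, \emph{SIGMA} \textbf{17} (2021), 091.
\bibitem{P24} A.~K.~Pogrebkov, Equation with the lower negative time number in the Davey--Stewartson hierarchy, arXiv:2410.00211.
\bibitem{P26} A.~K.~Pogrebkov, Integrable equations with negative evolution numbers, arXiv:2605.27185.
\bibitem{KR91} B.~G.~Konopelchenko, C.~Rogers, On $(2+1)$-dimensional nonlinear systems of Loewner-type, \emph{Phys. Lett. A} \textbf{158} (1991), 391--397.
\bibitem{KR93} B.~G.~Konopelchenko, C.~Rogers, On generalized Loewner systems: novel integrable equations in $2+1$ dimensions, \emph{J. Math. Phys.} \textbf{34} (1993), 214--242.
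\bibitem{L} C.~Loewner, Generation of solutions of systems of partial differential equations by composition of infinitesimal Baecklund transformations, \emph{J. Analyse Math.} \textbf{2} (1952), 219--242.
\bibitem{KD} B.~G.~Konopelchenko, V.~G.~Dubrovsky, A $2+1$-dimensional integrable generalization of the sine-Gordon equation. I, \emph{Stud. Appl. Math.} \textbf{90} (1993), 189--223.
\bibitem{Perry} P.~A.~Perry, Global well-posedness and long-time asymptotics for the defocussing Davey--Stewartson II equation in $H^{1,1}(\mathbb{C})$, \emph{J. Spectr. Theory} \textbf{6} (2016), 429--481.
\bibitem{NRT} A.~Nachman, I.~Regev, D.~Tataru, A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey--Stewartson equation and to the inverse boundary value problem of Calder\'on, \emph{Invent. Math.} \textbf{220} (2020), 395--451.
\bibitem{AP} K.~Astala, L.~P\"aiv\"arinta, Calder\'on's inverse conductivity problem in the plane, \emph{Ann. of Math.} \textbf{163} (2006), 265--299.
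\bibitem{AN01} G.~Alessandrini, V.~Nesi, Univalent $\sigma$-harmonic mappings, \emph{Arch. Ration. Mech. Anal.} \textbf{158} (2001), 155--171.
\bibitem{AN09} G.~Alessandrini, V.~Nesi, Beltrami operators, non-symmetric elliptic equations and quantitative Jacobian bounds, arXiv:0707.0727.
\bibitem{Minty} G.~J.~Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} \textbf{29} (1962), 341--346.
\bibitem{Sverak} V.~\v{S}ver\'ak, On Tartar's conjecture, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{10} (1993), 405--412.
\bibitem{AIM} K.~Astala, T.~Iwaniec, G.~Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.
\bibitem{ACFJK} K.~Astala, A.~Clop, D.~Faraco, J.~J\"a\"askel\"ainen, A.~Koski, Nonlinear Beltrami operators, Schauder estimates and bounds for the Jacobian, arXiv:1511.08370.
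\bibitem{GS} P.~G.~Grinevich, M.~U.~Schmidt, Conformal invariant functionals of immersions of tori into $\mathbb{R}^3$, arXiv:dg-ga/9702015.
\bibitem{BHPP} F.~Burstall, U.~Hertrich-Jeromin, F.~Pedit, U.~Pinkall, Curved flats and isothermic surfaces, \emph{Math. Z.} \textbf{225} (1997), 199--209.
\bibitem{HJ} U.~Hertrich-Jeromin, Supplement on curved flats in the space of point pairs and isothermic surfaces: a quaternionic calculus, arXiv:dg-ga/9709019.
\end{thebibliography}

\end{document}
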